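\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gw}{W^g}
\newcommand{\GW}{\mathcal{W}^g}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Lip}{\mathrm{Lip}}

\title{A short proof of existence for Measure Differential Equations with sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Piccoli and Rossi: a Measure Differential Equation whose Probability Vector Field and source satisfy Lipschitz conditions admits a Lipschitz semigroup of solutions. We show that any pointwise cluster point of the explicit Euler iterates is such a semigroup. One inequality gives both the semigroup law and the dependence on initial data, and the equation then needs to be checked at time zero only.

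The proof uses no lattice, no compactness in a space of curves and no extension from a dense set of data. We also give an elementary proof of the companion uniqueness theorem.
\end{abstract}

\medskip
\noindent{\bf Keywords:} Measure Differential Equations, Probability Vector Fields, generalized Wasserstein distance, Lipschitz semigroup

\noindent{\bf MSC2020:} 35F25, 47H20, 49Q22

\section{Introduction}

In a transport equation, all the mass located at a point moves with the same velocity. Piccoli \cite{MDE} removed this restriction by introducing Probability Vector Fields, which attach a distribution of velocities to each point. Piccoli and Rossi \cite{PR} then added creation of mass, using the generalized Wasserstein distance $\gw$ of \cite{gw,gw2}. The purpose of this article is to give a simpler proof of their main theorem.

Let $\M=\M(\R^n)$ be the set of finite positive Borel measures on $\R^n$ with bounded support, and write $|\mu|$ for the mass of $\mu$. A Probability Vector Field (PVF) is a map $V:\M\to\M(T\R^n)$, where $T\R^n=\R^n\times\R^n$, such that the first marginal of $V[\mu]$ is $\mu$. A source is a map $s:\M\to\M$. The equation under study is
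\begin{equation}\label{e-MDES}
\dot\mu=V[\mu]\oplus s[\mu].
\end{equation}
Its right-hand side acts on a test function $f\in C^\infty_c(\R^n)$ by
\begin{equation}\label{e-G}
G_f(\mu):=\int_{T\R^n}\nabla f(x)\cdot v\,dV[\mu](x,v)+\int_{\R^n}f\,ds[\mu].
\end{equation}
We fix $T>0$ and take the following two notions from \cite{PR}. The distance $\gw$, which gives $\M$ its topology, and the operator $\GW$ are recalled in Section \ref{s-prel}.

\begin{definition}\label{d-sol}
A continuous curve $\mu:[0,T]\to\M$ is a solution to \eqref{e-MDES} if, for every $f\in C_c^\infty(\R^n)$:
\begin{itemize}
\item the first integral in $G_f(\mu(t))$ exists for a.e.\ $t$, and the second is an integrable function of $t$;
\item $t\mapsto\int f\,d\mu(t)$ is absolutely continuous, with derivative $G_f(\mu(t))$ for a.e.\ $t$.
\end{itemize}
\end{definition}

\begin{definition}\label{d-semigroup}
A map $S:[0,T]\times\M\to\M$ is a Lipschitz semigroup of solutions to \eqref{e-MDES} if:
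\begin{enumerate}
\item $S_0$ is the identity, and $S_{t+\tau}=S_tS_\tau$ whenever $t+\tau\le T$;
\item every curve $t\mapsto S_t\mu$ solves \eqref{e-MDES};
\item given $R,M>0$, there is $C>0$ such that, for $\mu,\nu$ supported in $B(0,R)$ with $|\mu|+|\nu|\le M$,
\begin{enumerate}
\item $\supp(S_t\mu)\subset B(0,e^{Ct}\max\{R+M+1,R_s\})$, with $R_s$ the radius in {\bf (s2)} below;
\item $\gw(S_t\mu,S_t\nu)\le e^{Ct}\gw(\mu,\nu)$;
\item $\gw(S_t\mu,S_\tau\mu)\le C|t-\tau|$.
\end{enumerate}
\end{enumerate}
\end{definition}

The main result of \cite{PR} is the first of the two theorems below. The second complements it.

\begin{theorem}[{\cite[Theorem 3]{PR}}]\label{t-existence}
Assume that the PVF $V$ and the source $s$ satisfy the following conditions.
\begin{description}
\item[(V1)] There is $C_0>0$ such that $|v|\le C_0(1+\sup_{y\in\supp(\mu)}|y|)$ for all $\mu\in\M$ and $(x,v)\in\supp(V[\mu])$.
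\item[(V2)] For every $R>0$ there is $K(R)>0$ such that $\GW(V[\mu],V[\nu])\le K(R)\,\gw(\mu,\nu)$ for all $\mu,\nu\in\M$ supported in $B(0,R)$.
\item[(s1)] There is $L\geq 0$ such that $\gw(s[\mu],s[\nu])\le L\,\gw(\mu,\nu)$ for all $\mu,\nu\in\M$.
\item[(s2)] There is $R_s>0$ such that every $s[\mu]$ is supported in $B(0,R_s)$.
\end{description}
Then \eqref{e-MDES} admits a Lipschitz semigroup of solutions.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4]{PR}}]\label{t-uniqueness}
Assume {\bf (V1)}, {\bf (s1)} and {\bf (s2)}. Two Lipschitz semigroups of solutions to \eqref{e-MDES} that are compatible with the same Dirac germ (Definition \ref{d-germ}) coincide.
\end{theorem}

\begin{remark}\label{r-radius}
In \cite{PR}, Property 3a is written with the radius $e^{Ct}(R+M+1)$, and the proof starts by enlarging $R$ so that $R\ge R_s$. For such $R$ the two formulations are identical. For small $R$ the radius $R_s$ cannot be omitted. Indeed, take $V[\mu]=\mu\otimes\delta_0$, $s[\mu]=\delta_z$ with $|z|=4$, and $R=M=1$. The only solution starting from $0$ is $t\delta_z$, which is not supported in $B(0,3e^{Ct})$ for small $t>0$.
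\end{remark}

The proof of Theorem \ref{t-existence} in \cite{PR} follows the method of \cite{MDE}. Time, positions and velocities are discretized, and the Ascoli--Arzel\`a theorem gives a limit curve for each initial datum. A comparison between $\gw$ and $\GW$ shows that $V$ is continuous, which allows one to pass to the limit in the weak formulation. Stability is proved by discretizing transference plans. Finally, the semigroup is defined on a countable set of data by a diagonal argument, and extended by density.

Two simplifications have appeared since, and we use both. For equations without source, Camilli, Cavagnari, De Maio and Piccoli \cite[Section 4]{CCDP} construct solutions by discretizing time alone. Our Euler step is theirs, with the source added. D\"ull, Gwiazda, Marciniak-Czochra and Skrzeczkowski \cite{DGMS} give the simplest treatment with sources that we know of. They isolate the one-step inequality \eqref{e-transport} below, show that it generalizes {\bf (V2)}, and deduce stability from it. Their existence proof keeps the lattice and the compactness argument for curves, and it rests on a separate Lipschitz hypothesis on $V$. More generally, building a semigroup by iterating a one-step map goes back to Chernoff \cite{Chernoff}. Blessing and Kupper \cite{BK} developed a nonlinear version, in which the limit is extracted by a diagonal argument and its generator is identified afterwards.

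Our contribution concerns the passage from one Euler step to the semigroup. It rests on two observations.
\begin{itemize}
\item The semigroup law and Property 3b are both special cases of
\[
\gw(S_{t+\tau}\mu,S_t\nu)\le e^{Ct}\,\gw(S_\tau\mu,\nu).
\]
This inequality involves three values of $S$ and no composition, so it passes from the Euler iterates to any pointwise cluster point. Time interpolation, uniform convergence, the diagonal argument and the extension by density all become unnecessary.
\item Once the semigroup law is known, it is enough to verify the equation at $t=0$. There the right-hand side is the fixed number $G_f(\mu)$, so no limit is taken inside $V$ or $s$. We only need $G_f$ to be continuous, and this is a by-product of the stability of the Euler step. No separate continuity result for $V$ is required.
\end{itemize}
No result of \cite{PR,MDE,CCDP,DGMS,BK} is assumed. Apart from textbook analysis, we use only the dual formula \eqref{e-dual} for $\gw$, as do \cite{PR,DGMS}.

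The article is organized as follows. Section \ref{s-prel} recalls $\gw$ and $\GW$. Section \ref{s-proof} contains the proofs: existence in Section \ref{s-existence} and uniqueness in Section \ref{s-uniqueness}.

\section{Generalized Wasserstein spaces}\label{s-prel}

This section collects the definitions and the standard facts needed in the proofs.

\subsection{The generalized Wasserstein distance}

For a signed measure $\sigma$, we denote its total variation by $|\sigma|$. A transference plan between two positive measures $\mu,\nu$ of equal mass is a positive measure $q$ with marginals $\mu$ and $\nu$. The Wasserstein distance $W(\mu,\nu)$ is the minimum of $\int|x-y|\,dq$ over such plans, and minimizers are called optimal. For arbitrary $\mu,\nu\in\M$ one sets
\begin{equation}\label{e-gw}
\gw(\mu,\nu):=\inf\big\{|\mu-\tilde\mu|+|\nu-\tilde\nu|+W(\tilde\mu,\tilde\nu)\ :\ \tilde\mu,\tilde\nu\in\M,\ |\tilde\mu|=|\tilde\nu|\big\}.
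\end{equation}
By \cite[Section 3]{gw2}, this is the distance induced by the flat norm:
\begin{equation}\label{e-dual}
\gw(\mu,\nu)=\|\mu-\nu\|,\qquad\text{where}\quad
\|\sigma\|:=\sup\Big\{\int f\,d\sigma\ :\ \sup|f|\le1,\ \Lip(f)\le1\Big\}.
\end{equation}
In particular $\|\mu\|=|\mu|$ for $\mu\in\M$, and $\mu\mapsto\int f\,d\mu$ is Lipschitz for every bounded Lipschitz function $f$.

For $\rho>0$, the set
\[
X_\rho:=\big\{\mu\in\M\ :\ \supp(\mu)\subset\overline{B(0,\rho)},\ |\mu|\le\rho\big\}
\]
is compact for this distance. Indeed, every sequence in $X_\rho$ has a subsequence converging weakly-$*$ in $X_\rho$. The convergence is uniform over the test functions in \eqref{e-dual}, because their restrictions form a relatively compact subset of $C(\overline{B(0,\rho)})$.

\subsection{The operator $\GW$}

Let $V_1,V_2\in\M(T\R^n)$ have first marginals $\mu_1,\mu_2$. Let $p$ be a transference plan, in the variables $(x,v,y,w)$, between two measures $\tilde V_1\le V_1$ and $\tilde V_2\le V_2$ with first marginals $\tilde\mu_1,\tilde\mu_2$. We call $p$ \emph{admissible} if $(\tilde\mu_1,\tilde\mu_2)$ attains the infimum defining $\gw(\mu_1,\mu_2)$ and the $(x,y)$-marginal of $p$ is an optimal plan between $\tilde\mu_1$ and $\tilde\mu_2$. The operator introduced in \cite{PR} is
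\[
\GW(V_1,V_2):=\inf\Big\{\int|v-w|\,dp\ :\ p\text{ admissible}\Big\}.
\]
Since $|V_i-\tilde V_i|=|\mu_i-\tilde\mu_i|$, every admissible plan satisfies
\begin{equation}\label{e-adm}
|V_1-\tilde V_1|+|V_2-\tilde V_2|+\int|x-y|\,dp=\gw(\mu_1,\mu_2).
\end{equation}

\section{Proof of the main theorems}\label{s-proof}

The two proofs below are independent of each other. Both are written in terms of the norm \eqref{e-dual}.

\subsection{Existence -- Proof of Theorem \ref{t-existence}}\label{s-existence}

For $h>0$, the Euler step $E_h:\M\to\M$ is
\[
E_h\mu:=P_h\mu+h\,s[\mu],\qquad\text{where}\quad \int f\,dP_h\mu:=\int f(x+hv)\,dV[\mu](x,v).
\]
Set $a:=2C_0+L+|s[0]|$ and $\rho_0:=\max\{1,R_s\}$, and write $\|f\|_{C^2}:=\max\{\sup|f|,\Lip(f),\Lip(\nabla f)\}$. We first estimate a single step.

\begin{lemma}\label{l-step}
For every $\rho\ge\rho_0$ there is $C=C(\rho)>a$ such that, for all $\mu,\nu\in X_\rho$, $h>0$ and $f\in C_c^\infty(\R^n)$,
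\begin{align}
&E_h\mu\in X_{e^{ah}\rho},\tag{E1}\label{E1}\\
&\|E_h\mu-\mu\|\le Ch,\tag{E2}\label{E2}\\
&\Big|\int f\,d(E_h\mu-\mu)-h\,G_f(\mu)\Big|\le C\|f\|_{C^2}\,h^2,\tag{E3}\label{E3}\\
&\|E_h\mu-E_h\nu\|\le e^{Ch}\|\mu-\nu\|.\tag{E4}\label{E4}
\end{align}
\end{lemma}

\begin{proof}
The measure $V[\mu]$ has mass at most $\rho$, and by {\bf (V1)} we have $|x|\le\rho$ and $|v|\le a\rho$ on its support. By {\bf (s1)} and {\bf (s2)}, the measure $s[\mu]$ has mass at most $|s[0]|+L|\mu|\le a\rho$ and is supported in $B(0,\rho)$. Hence $E_h\mu\in X_{(1+ah)\rho}$, which gives \eqref{E1}. Next,
\[
\int f\,d(E_h\mu-\mu)=\int\big(f(x+hv)-f(x)\big)\,dV[\mu]+h\int f\,ds[\mu].
\]
For $f$ as in \eqref{e-dual} this is at most $2a\rho^2h$, which gives \eqref{E2}. For $f\in C_c^\infty(\R^n)$, Taylor's formula shows that it differs from $hG_f(\mu)$ by at most $a^2\rho^3\|f\|_{C^2}h^2$, which gives \eqref{E3}.

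Finally, take $f$ as in \eqref{e-dual} and an admissible plan $p$ for $V[\mu],V[\nu]$, with marginals $\tilde V_1,\tilde V_2$. Use $|f|\le1$ on the mass that $p$ leaves out, and then $\Lip(f)\le1$ together with \eqref{e-adm}:
\begin{align*}
\int f\,d(P_h\mu-P_h\nu)&\le|V[\mu]-\tilde V_1|+|V[\nu]-\tilde V_2|+\int\big(f(x+hv)-f(y+hw)\big)\,dp\\
&\le\|\mu-\nu\|+h\int|v-w|\,dp.
\end{align*}
Take the supremum over $f$ and the infimum over $p$. By {\bf (V2)}, with $K=K(\rho+1)$,
\begin{equation}\label{e-transport}
\|P_h\mu-P_h\nu\|\le(1+Kh)\|\mu-\nu\|.
\end{equation}
By {\bf (s1)} the source adds at most $hL\|\mu-\nu\|$, which gives \eqref{E4}. Thus $C=2a\rho^2+a^2\rho^3+K+L$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-existence}]
We first {\bf construct $S$}. For an integer $N\ge1$, put $h=1/N$ and
\[
S^N_t\mu:=(E_h)^{\lfloor Nt\rfloor}\mu,\qquad (t,\mu)\in[0,T]\times\M .
\]
By \eqref{E1}, if $\rho\ge\rho_0$ and $\mu\in X_\rho$, then $S^N_t\mu\in X_{e^{at}\rho}$ for all $N$. So, for each pair $(t,\mu)$, the sequence $(S^N_t\mu)_N$ stays in a compact set. By Tychonoff's theorem the product of these sets is compact, hence the sequence of maps $(S^N)_N$ has a cluster point $S:[0,T]\times\M\to\M$ in the product topology. Explicitly:
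\begin{quote}
for any finitely many pairs $(t_i,\mu_i)$, there is a subsequence along which $S^N_{t_i}\mu_i\to S_{t_i}\mu_i$ for all $i$.
\end{quote}
Each limit in $N$ below involves at most three pairs and is taken along such a subsequence. In particular, $S_0$ is the identity and
\begin{equation}\label{e-support}
S_t(X_\rho)\subset X_{e^{at}\rho}\qquad\text{for }\rho\ge\rho_0.
\end{equation}

Next we prove {\bf Properties 1 and 3}. Given $\rho\ge\rho_0$, set $r:=e^{aT}\rho$ and $C:=C(r)$. Iterates starting in $X_\rho$ remain in $X_r$ up to time $T$, so Lemma \ref{l-step} applies to them with this constant. Let $\mu,\nu\in X_\rho$ and $t,\tau\geq0$ with $t+\tau\le T$. The measure $S^N_{t+\tau}\mu$ is obtained from $S^N_t\mu$ in at most $N\tau+1$ steps, and from $S^N_tS^N_\tau\mu$ in at most one step. Therefore \eqref{E2} and \eqref{E4} give
\[
\|S^N_{t+\tau}\mu-S^N_t\mu\|\le C\tau+Ch,\qquad
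\|S^N_{t+\tau}\mu-S^N_t\nu\|\le e^{Ct}\|S^N_\tau\mu-\nu\|+Ch.
\]
In the limit,
\begin{align}
\|S_{t+\tau}\mu-S_t\mu\|&\le C\tau,\label{e-time}\\
\|S_{t+\tau}\mu-S_t\nu\|&\le e^{Ct}\|S_\tau\mu-\nu\|.\label{e-key}
\end{align}
Choose $\rho=\max\{R+M+1,R_s\}$. Property 3a is trivial for $t=0$, and for $t>0$ it follows from \eqref{e-support} because $C>a$. Property 3b is \eqref{e-key} with $\tau=0$, and Property 3c is \eqref{e-time}. For Property 1, take any $\mu\in\M$, put $\nu=S_\tau\mu$, and choose $\rho$ so large that $\mu,\nu\in X_\rho$. The right-hand side of \eqref{e-key} vanishes, so $S_{t+\tau}\mu=S_tS_\tau\mu$.

It remains to prove {\bf Property 2}. Fix $f\in C_c^\infty(\R^n)$ and $\mu\in X_\rho$, with $\rho\geq\rho_0$ and $r,C$ as above. The functions $\nu\mapsto h^{-1}\int f\,d(E_h\nu-\nu)$ are continuous on $X_r$ by \eqref{E4}, and they converge uniformly to $G_f$ as $h\to0$ by \eqref{E3}. Hence $G_f$ is continuous on $X_r$, and
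\[
\omega(t):=\sup\big\{|G_f(\nu)-G_f(\mu)|\ :\ \nu\in X_r,\ \|\nu-\mu\|\le Ct\big\}\longrightarrow0\qquad\text{as }t\to0^+.
\]
Let $k=\lfloor Nt\rfloor$. By \eqref{E2}, the iterates $(E_h)^j\mu$ with $0\le j<k$ lie within distance $Ct$ of $\mu$. Summing \eqref{E3} over them gives
\[
\Big|\int f\,d(S^N_t\mu-\mu)-kh\,G_f(\mu)\Big|\le t\,\big(\omega(t)+C\|f\|_{C^2}h\big),
\]
and in the limit
\[
\Big|\int f\,d(S_t\mu-\mu)-t\,G_f(\mu)\Big|\le t\,\omega(t).
\]
Thus $\varphi(t):=\int f\,dS_t\mu$ has right derivative $G_f(\mu)$ at $0$. This holds for every initial datum, so by Property 1 the right derivative of $\varphi$ at any $t<T$ is $G_f(S_t\mu)$. By \eqref{e-time}, both $t\mapsto S_t\mu$ and $\varphi$ are Lipschitz. Hence $\varphi$ is absolutely continuous, with $\varphi'(t)=G_f(S_t\mu)$ for a.e.\ $t$. Lastly, the first integral in $G_f(S_t\mu)$ exists because $V[S_t\mu]$ is finite with bounded support, and the second is continuous in $t$ by {\bf (s1)}. So $t\mapsto S_t\mu$ is a solution.
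\end{proof}

\begin{remark}
Hypothesis {\bf (V2)} was used only to obtain \eqref{e-transport} on each $X_\rho$. This has two consequences.

First, $K$ may also depend on a bound for the masses, as in \cite[Remark 5]{PR}. For the same reason, it makes no difference whether the plans in the definition of $\GW$ are normalized to have mass one: this only replaces $K$ by $\rho K$ in \eqref{e-transport}.

Second, Theorem \ref{t-existence} remains true if {\bf (V2)} is replaced by \eqref{e-transport}, which is condition $(V_3)$ of \cite{DGMS}. In \cite{DGMS} this condition is assumed together with Lipschitz continuity of $V$ in the flat norm; see Remark 2.7 of the arXiv version. For equation \eqref{e-MDES}, the proof above shows that the latter assumption can then be dropped.
\end{remark}

\subsection{Uniqueness -- Proof of Theorem \ref{t-uniqueness}}\label{s-uniqueness}

We recall the selection criterion of \cite{MDE,PR}. Let $\M^D\subset\M$ be the set of finitely supported measures, and let $\M^D_{R,M}$ consist of those with support in $B(0,R)$ and mass at most $M$.

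\begin{definition}\label{d-germ}
A Dirac germ $\gamma$ assigns to each $\mu\in\M^D$ a Lipschitz solution curve $\gamma_\mu:[0,\varepsilon(\mu)]\to\M$, where $\varepsilon$ has a positive lower bound on the measures supported in any given ball. A Lipschitz semigroup $S$ is compatible with $\gamma$ if, for all $R,M>0$, there is $C>0$ such that
\[
\gw(S_t\mu,\gamma_\mu(t))\le Ct^2\qquad\text{for all }\mu\in\M^D_{R,M}\text{ and }0\le t\le\min\Big\{T,\inf_{\M^D_{R,M}}\varepsilon\Big\}.
\]
\end{definition}

The equation solved by the curves $\gamma_\mu$ plays no role below. The proof in \cite{PR} invokes Bressan's integral error formula \cite[Theorem 2.9]{Bressan}. The classical summation of local errors for one-step methods is enough.

\begin{proof}[Proof of Theorem \ref{t-uniqueness}]
Let $S,S'$ be compatible with $\gamma$, and fix $\mu\in\M$ and $t\in(0,T]$. Properties 3a and 3c bound the supports and the masses along the two trajectories of $\mu$, so both lie in some $X_r$. By compatibility and the triangle inequality, there are $C,h_0>0$ such that
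\begin{equation}\label{e-local}
\|S_h\nu-S'_h\nu\|\le Ch^2\qquad\text{for }0\le h\le h_0
\end{equation}
and all $\nu\in X_r\cap\M^D$. Enlarge $C$ so that Property 3b holds on $X_r$ for both semigroups. Then $S_h$ and $S'_h$ are continuous on $X_r$. Since finitely supported measures are dense in $X_r$, inequality \eqref{e-local} holds for all $\nu\in X_r$.

Now take $h=t/N\le h_0$ and set $d_k:=\|S_{kh}\mu-S'_{kh}\mu\|$. For $0\le k<N$,
\[
d_{k+1}\le\|S_hS_{kh}\mu-S_hS'_{kh}\mu\|+\|S_hS'_{kh}\mu-S'_hS'_{kh}\mu\|\le e^{Ch}d_k+Ch^2.
\]
As $d_0=0$, we obtain $\|S_t\mu-S'_t\mu\|=d_N\le Ce^{Ct}t^2/N$. Letting $N\to\infty$ gives $S_t\mu=S'_t\mu$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BK} J. Blessing and M. Kupper.
Nonlinear semigroups built on generating families and their Lipschitz sets.
{\em Potential Anal.}, 59:857--895, 2023. arXiv:2011.13664.

\bibitem{Bressan} A. Bressan.
{\em Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem}.
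Oxford University Press, 2000.

\bibitem{CCDP} F. Camilli, G. Cavagnari, R. De Maio, and B. Piccoli.
Superposition principle and schemes for measure differential equations.
{\em Kinet. Relat. Models}, 14:89--113, 2021. arXiv:1902.05619.

\bibitem{Chernoff} P. R. Chernoff.
Note on product formulas for operator semigroups.
{\em J. Funct. Anal.}, 2:238--242, 1968.

\bibitem{DGMS} C. D\"ull, P. Gwiazda, A. Marciniak-Czochra, and J. Skrzeczkowski.
Measure differential equation with a nonlinear growth/decay term.
{\em Nonlinear Anal. Real World Appl.}, 73:103917, 2023. arXiv:2109.14987.

\bibitem{MDE} B. Piccoli.
Measure differential equations.
{\em Arch. Ration. Mech. Anal.}, 233:1289--1317, 2019. arXiv:1708.09738.

\bibitem{gw} B. Piccoli and F. Rossi.
Generalized Wasserstein distance and its application to transport equations with source.
{\em Arch. Ration. Mech. Anal.}, 211:335--358, 2014. arXiv:1206.3219.

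\bibitem{gw2} B. Piccoli and F. Rossi.
On properties of the generalized Wasserstein distance.
{\em Arch. Ration. Mech. Anal.}, 222:1339--1365, 2016. arXiv:1304.7014.

\bibitem{PR} B. Piccoli and F. Rossi.
Measure dynamics with Probability Vector Fields and sources.
{\em Discrete Contin. Dyn. Syst.}, 39:6207--6230, 2019. Numbering refers to arXiv:1809.03042.

\end{thebibliography}

\end{document}
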